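\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\hgt}{ht}

\title[A higher-order Szeg\H o theorem]{A Higher-order Szeg\H o theorem for quasi-periodic backgrounds, with a sharp decay threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a higher-order Szeg\H o theorem for perturbations of analytic quasi-periodic Verblunsky and Jacobi coefficients with one Diophantine frequency. The perturbation has square summable generalized variation of any order and needs to decay only logarithmically. For the subcritical almost Mathieu operator with badly approximable frequency the decay condition is optimal: a convex potential $v_n\downarrow0$ preserves the absolutely continuous spectrum if $\sum v_n/n<\infty$ and destroys all of it otherwise.
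\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ with infinite compact support is encoded by Verblunsky coefficients $\alpha_n\in\D$ if it lives on the unit circle, and by Jacobi coefficients $a_n>0$, $b_n\in\R$ if it lives on the real line; see \cite{OPUC,Rice}. We treat the two cases together by writing, for $n\ge0$,
\[
x_n=\alpha_n\in X=\D\qquad\text{or}\qquad x_n=a_n+ib_n\in X=\{\Re x>0\}.
\]
We denote by $w(E)$ the density of the absolutely continuous part of $\mu$: with respect to $dE/2\pi$ at $e^{iE}$, $E\in[0,2\pi)$, or with respect to $dE$ at $E\in\R$.

Let $S$ be the left shift on sequences, and let $P$ be a polynomial whose zeros lie on the unit circle. Higher-order Szeg\H o theorems relate conditions of the form
\begin{equation}\label{1.1}
P(S)\alpha\in\ell^2,\qquad \alpha\in\ell^p
\end{equation}
to the integrability of $\log w$ against a weight. Simon \cite[Section~2.8]{OPUC} conjectured an equivalence for the weight $|P(e^{-iE})|^2$ and a suitable $p$; for cases in which it holds see \cite{SZ,GZ}. Lukic \cite{L13} disproved the conjecture and proposed a modification, which was studied in \cite{BSZ} and to which Yan \cite{Yan} has now given a counterexample. Lukic also warned that, as $p$ grows, resonances between the zeros of $P$ might create more and more points at which $\log w$ is not integrable.

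Behind these conjectures is the question of how slowly a perturbation with $\ell^2$ variation can decay before resonances consume the absolutely continuous spectrum. We study it in a setting where the resonances are dense from the outset, namely for
\begin{equation}\label{1.2}
x_n=\xi(\theta+n\omega)+V_n .
\end{equation}
Here $\T=\R/\mathbb Z$, the function $\xi:\T\to X$ is real analytic, and $\omega$ is Diophantine, i.e., $\dist(l\omega,\mathbb Z)\ge c|l|^{-C}$ for integers $l\ne0$. Let $Z$ be the set of $E$ at which the Lyapunov exponent of the background $\xi(\theta+n\omega)$ vanishes. For $V=0$, it agrees with $\{w>0\}$ up to a null set, and it is often nowhere dense. Let $V_1^*\ge V_2^*\ge\dots$ be the decreasing rearrangement of $|V_n|$.

\begin{thm}\label{T1}
Let $\xi,\omega,P$ be as above, and let $\nu\ge1$ be the rank of the multiplicative group generated by $e^{2\pi i\omega}$ and the zeros of $P$. Let $v$ be a positive nonincreasing sequence with
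\begin{equation}\label{1.3}
\sum_{n\ge2}\frac{(\log n)^{\nu-1}}{n}\,v_n<\infty .
\end{equation}
Then there is a measurable weight $Q:Z\to(0,1]$ such that, for every sequence in $X$ of the form \eqref{1.2} with
\begin{equation}\label{1.4}
P(S)V\in\ell^2,\qquad V_n^*=O(v_n),
\end{equation}
we have
\begin{equation}\label{1.5}
\int_Z Q(E)\log w(E)\,dE>-\infty,
\end{equation}
and $\{w>0\}=Z$ up to a null set.
\end{thm}

The choice $v_n=(\log(n+1))^{-\nu-1}$ gives a single weight for the conditions \eqref{1.1}, imposed on $V$, with all $p<\infty$. For instance, it allows $V_n=c\cos(\varphi n+n^\gamma)/(n+1)^{\epsilon}$ for any real $\varphi$, $0<\gamma<1$ and $\epsilon>0$. If $P(S)=(S-1)^m$, then $\nu=1$ and the decay condition is $\sum V_n^*/n<\infty$, which defines the Macaev ideal. This is the exact threshold.

\begin{thm}\label{T2}
Let $0<\lambda<1$, let $\omega$ be badly approximable, and let
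\begin{equation}\label{1.6}
a_n=1,\qquad b_n=2\lambda\cos2\pi(\theta+n\omega)+v_n,
\end{equation}
where $v_n>0$, $v_n\downarrow0$ and $v_n-v_{n+1}=O(n^{-\epsilon})$ for some $\epsilon>0$. If $\sum v_n/n<\infty$, then $\{w>0\}$ is, up to a null set, the spectrum of the almost Mathieu operator. If $\sum v_n/n=\infty$, then $\mu$ is purely singular.
\end{thm}

The condition on $v_n-v_{n+1}$ holds for all convex $v_n\downarrow 0$. Moreover, any $v_n\downarrow0$ with $\sum v_n/n=\infty$ dominates a sequence to which the second half of the theorem applies: assign the value $v_{2^{j+1}}$ to $n=2^j$ and interpolate linearly. Thus, for these backgrounds and $P(S)=(S-1)^m$, $m\ge1$, the conclusion of Theorem~\ref{T1} holds if and only if \eqref{1.3} does.

\begin{cor}
In Theorem~\ref{T2}, take $v_n=(\log(n+2))^{-s}$. The absolutely continuous spectrum is preserved if $s>1$ and is empty if $0<s\le1$.
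\end{cor}

\begin{proof}
Here $v_n-v_{n+1}=O(1/n)$, and $\sum v_n/n$ converges exactly for $s>1$.
\end{proof}

We will derive Theorem~\ref{T1} from a statement which allows several frequencies and a drift of the phase. For real analytic $\xi:\T^d\to X$ and Diophantine $\omega\in\R^d$, let $\cR\subset Z$ be the set of $E$ at which the transfer matrix cocycle is analytically conjugate to a constant rotation; see \eqref{4.1}.

\begin{thm}\label{T3}
Let $\Gamma$ be the group generated by $e^{2\pi i\omega_1},\dots,e^{2\pi i\omega_d}$ and the zeros of $P$. Let $\nu$ be its rank, and let $v$ be as in Theorem~\ref{T1}. There is a measurable $Q$ with values in $[0,1]$, positive a.e.\ on $\cR$, such that $\int Q\log_-w\,dE<\infty$ whenever
\[
x_n=\xi(\theta_n)+V_n\in X,\qquad \theta_{n+1}=\theta_n+\omega+W_n,
\]
where $V$ obeys \eqref{1.4}, $P(S)W\in\ell^2$, and $W\in\ell^p$ for some $p<\infty$.
\end{thm}

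Here $\log_-=\max(-\log,0)$. The set $\cR$ has full measure in $Z$ if $d=1$, and also for Schr\"odinger operators with small analytic potential for any $d$ \cite{El,HA}. The drift need not produce a decaying perturbation. For example, for Diophantine $\omega$ and $0<\lambda,\gamma<1$, the potential $2\lambda\cos2\pi(n\omega+n^\gamma)$ has absolutely continuous spectrum on the whole almost Mathieu spectrum.

For $\ell^2$ perturbations, stability of the absolutely continuous spectrum was proved by Deift--Killip \cite{DK} for the free background and by Killip \cite{Ki} for periodic ones. Sum rules for periodic and finite gap backgrounds are in \cite{DKS,Yu}, and the question for general backgrounds was raised by Kiselev--Last--Simon \cite{KLS}. Our concern is with perturbations far outside $\ell^2$. For those, Denisov \cite{De} and Kaluzhny--Shamis \cite{KS} treated $(S^q-1)V\in\ell^2$ on free and periodic backgrounds, where no rate of decay is needed. Lukic \cite{L11} treated generalized bounded variation with $\ell^p$ decay on the free background. Last \cite{La} showed that on some backgrounds a decaying perturbation of bounded variation destroys the absolutely continuous spectrum. On quasi-periodic backgrounds, Damanik--Li--You--Zhou \cite{DLYZ} proved pure absolute continuity on the essential spectrum, in the almost reducible regime, for perturbations with a finite first moment.

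As in \cite{De}, we combine an approximate solution of the recursion with an estimate for a harmonic function. The two main new steps are a sum rule inequality on an arbitrary compact set (Theorem~\ref{T2.2}) and bounds for a divergent perturbation series (Theorem~\ref{T4.2}). The bounds are of Denjoy--Carleman type, and for $\nu=1$ condition \eqref{1.3} corresponds to non-quasianalyticity. Related expansions in cones appear for a linear small divisor problem in Marmi--Sauzin \cite{MS}. The singular half of Theorem~\ref{T2} uses barriers, in the spirit of \cite{SS,La}.

Several questions remain. Our weight is not explicit, and we do not recover coefficient conditions from \eqref{1.5}. We do not know whether \eqref{1.3} is optimal for $\nu\ge2$, or whether it is sufficient for Liouville frequencies.

\section{A sum rule inequality}\label{S2}

For $x\in X$ and $z\in\C$ we define a M\"obius map $M(x,z)$. On the line, with $x=a+ib$, it is
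\[
F\mapsto\frac1{b-z-a^2F}.
\]
On the circle, it is the step $f\mapsto(x+e^{iz}f)/(1+\bar xe^{iz}f)$ of the Schur algorithm, written in the coordinate $F=i(1+f)/(1-f)$. We always put $y=\Im z$ and $M_n=M(x_n,z)$. For $y=0$, $M(x,z)$ is an automorphism of the upper half-plane $\C_+$. For $y>0$ it maps $\C_+$ onto a proper subset of $\C_+$, and for $y<0$ its inverse does.

Assume that the $x_n$ lie in a compact subset of $X$. For $y>0$ and arbitrary $F_N\in\C_+$, we have the standard convergence
\begin{equation}\label{2.1}
M_0M_1\cdots M_{N-1}F_N\to m(z),\qquad N\to\infty .
\end{equation}
Here $m$ is the Stieltjes transform of $\mu$, or its Schur function at $e^{iz}$ in the coordinate $F$. For $F,p\in\C_+$ let
\[
\rho(F,p)=\frac{|F-p|}{|F-\bar p|},\qquad
\Phi(F,p)=-\log(1-\rho(F,p)^2)=\log\frac{|F-\bar p|^2}{4\Im F\Im p}.
\]
In terms of the hyperbolic distance $D=\operatorname{artanh}\rho$ we have $\Phi=2\log\cosh D$, so $\Phi$ is Lipschitz in each variable with respect to $D$. Since $w=\Im m/\pi$ on the line and $w\ge(1-|f|^2)/4$ on the circle,
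\begin{equation}\label{2.2}
\log_-w(E)\le\Phi(m(E+i0),i)+\log4\pi\quad\text{for a.e. }E.
\end{equation}

\begin{lemma}\label{L2.1}
For $x$ and $p$ in compact subsets of $X$ and $\C_+$, there is $c>0$ such that for $0<y\le1$ and all $F\in\C_+$, the map $M=M(x,z)$ obeys
\[
\Phi(MF,Mp)+cy\,\rho(MF,Mp)^2\le\Phi(F,p).
\]
\end{lemma}

\begin{proof}
On the line, $M$ is the translation by $iy$, composed on both sides with automorphisms. Integrate the identity
\[
\frac d{ds}\Phi(F+is,p+is)=-\Bigl(\frac1{\Im F+s}+\frac1{\Im p+s}\Bigr)\rho(F+is,p+is)^2
\]
over $[0,y]$, and use that the last factor is nonincreasing. On the circle, the translation is replaced by $f\mapsto e^{-y}f$. This multiplies $D$ by at most $e^{-y}$ and, by convexity, does the same to $\Phi$. It remains to use $\Phi\ge\rho^2$.
\end{proof}

Let $K\subset\R$ be compact, with $\operatorname{diam}K<\eta\le1$, and let
\[
\Omega=\{z:\dist(\Re z,K)<y<\eta\},\qquad\Omega^*=\{\bar z:z\in\Omega\}.
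\]
This is Privalov's domain, a Jordan domain with rectifiable boundary. Fix $z_0\in\Omega$. By the F.\ and M.\ Riesz theorem \cite[Chapter~VI]{GM}, harmonic measure at $z_0$ has a density $Q_K$ on $K$ which is positive a.e. For functions on $\Omega\cup\Omega^*$, define
\[
\tn{f}=\sup_{z\in\Omega}\Bigl(|f(z)|+\frac{|f(z)-f(\bar z)|}y\Bigr).
\]

\begin{thm}\label{T2.2}
Let $p_n$, $n\ge0$, be holomorphic on $\Omega\cup\Omega^*$, with values in a compact convex set $\cK\subset\C_+$, and with $\tn{p_n}\le A$. Put $\varepsilon_n=\min(1,\tn{p_n-M_np_{n+1}})$. Then
\[
\int_KQ_K\log_-w\,dE\le C\Bigl(1+\sum_n\varepsilon_n^2\Bigr),
\]
where $C$ depends only on $\Omega,z_0,\cK,A$ and the compact set containing the $x_n$.
\end{thm}

\begin{proof}
Assume $\varepsilon\in\ell^2$ and fix $N$. Put $p_n'=M_np_{n+1}$. On $\Omega$, define $F_N=p_N$ and, for $n<N$, $F_n=M_nF_{n+1}$ and $\rho_n=\rho(F_n,p_n')$. By Lemma~\ref{L2.1},
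\begin{equation}\label{2.3}
\Phi(F_n,p_n')+cy\rho_n^2\le\Phi(F_{n+1},p_{n+1}).
\end{equation}
We claim that there are harmonic functions $H_n$ on $\Omega$ such that
\begin{equation}\label{2.4}
\Phi(F_n,p_n)-\Phi(F_n,p_n')\le H_n+C\varepsilon_n^2+Cy\varepsilon_n\rho_n,\qquad|H_n|\le C\varepsilon_n\rho_n .
\end{equation}
Let $\varepsilon_*=\frac12\min(1,\dist(\cK,\R))$. If $\varepsilon_n>\varepsilon_*$, take $H_n=0$. This works because $p_n'(\Omega)$ lies in a fixed compact subset of $\C_+$, so the difference in \eqref{2.4} is bounded.

If $\varepsilon_n\le\varepsilon_*$, then $p_n$ and $p_n'$ map $\Omega\cup\Omega^*$ into a fixed compact convex set $\cK'\subset\C_+$. We drop the index $n$. For $\zeta$ in the lower half-plane, let
\[
g(\zeta)=\log\frac{F-\zeta}{p'-\zeta},\qquad g'(\zeta)=\frac{F-p'}{(F-\zeta)(p'-\zeta)}.
\]
For $\bar\zeta\in\cK'$, $|F-\zeta|$ is comparable to $1+|F|$, so $|g'(\zeta)|+|g''(\zeta)|\le C\rho_n$. From the definition of $\Phi$,
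\begin{equation}\label{2.5}
\Phi(F,p)-\Phi(F,p')=2\Re\bigl(g(\bar p)-g(\bar p')\bigr)+\Phi(p',p),
\end{equation}
and $\Phi(p',p)\le C\varepsilon_n^2$. We now replace $\bar p,\bar p'$ by the holomorphic functions $q(z)=\overline{p(\bar z)}$, $q'(z)=\overline{p'(\bar z)}$, and set
\[
H_n=2\Re\bigl(g(q)-g(q')\bigr)=2\log\Bigl|\frac{(F-q)(p'-q')}{(F-q')(p'-q)}\Bigr|.
\]
All four factors are holomorphic and nonzero, so $H_n$ is harmonic. By hypothesis,
\[
|q-q'|\le\varepsilon_n,\quad|q-\bar p|+|q'-\bar p'|\le Cy,\quad|(q-q')-(\bar p-\bar p')|\le y\varepsilon_n .
\]
Write $g(q)-g(q')=(q-q')\int_0^1g'(q'+\tau(q-q'))\,d\tau$, and likewise for $\bar p,\bar p'$. We see that $|H_n|\le C\varepsilon_n\rho_n$, and that $H_n$ differs from the first term on the right of \eqref{2.5} by at most $Cy\varepsilon_n\rho_n$. This proves \eqref{2.4}.

Add \eqref{2.3} and \eqref{2.4}, use $Cy\varepsilon_n\rho_n\le\frac c2y\rho_n^2+C\varepsilon_n^2$, and sum over $n<N$:
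\begin{equation}\label{2.6}
\Phi(F_0,p_0)+\frac c2\,y\sum_{n<N}\rho_n^2\le\sum_{n<N}H_n+C\|\varepsilon\|_2^2=:\Psi_N .
\end{equation}
Thus $\Psi_N$ is a nonnegative harmonic function, and $\Psi_N\le C\|\varepsilon\|_2\|\rho\|_2+C\|\varepsilon\|_2^2$. At the fixed point $z_0$, \eqref{2.6} therefore gives first $\|\rho\|_2\le C\|\varepsilon\|_2$ and then $\Psi_N(z_0)\le C\|\varepsilon\|_2^2$. By Harnack's principle and \eqref{2.1}, a subsequence of $\Psi_N$ converges to a harmonic function $\Psi$ with
\[
\Phi(m,i)\le\Psi+C\ \text{ on }\Omega,\qquad\Psi(z_0)\le C\|\varepsilon\|_2^2 .
\]
Let $\psi:\D\to\Omega$ be a conformal bijection with $\psi(0)=z_0$. It preserves angles at a.e.\ boundary point \cite[Chapter~VI]{GM}, and $\partial\Omega$ has a horizontal tangent at a.e.\ point of $K$. So the image of a.e.\ radius ending in $\psi^{-1}(K)$ approaches $\R$ nontangentially. Fatou's lemma on the circles $|\zeta|=r$, $r\uparrow1$, gives $\int_KQ_K\Phi(m(E+i0),i)\,dE\le\Psi(z_0)+C$. Now use \eqref{2.2}.
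\end{proof}

\section{Decomposition}\label{S3}

Until the end of Section~\ref{S5}, we fix $\xi,\omega,P,v$ as in Theorem~\ref{T3}. If $P$ is constant we replace $P(S)$ by $S-1$, which does not change $\Gamma$.

\begin{lemma}\label{L3.1}
There is a nonincreasing function $\delta:[1,\infty)\to(0,1]$ with $\delta(1)=1$ such that $L^{\nu+1}\delta(L)$ is nondecreasing,
\[
\sum_{L\ge1}L^{\nu-1}\delta(L)<\infty,\qquad\text{and}\qquad v_{2^k}=o(\delta(k+1)).
\]
\end{lemma}

\begin{proof}
Let $n_i=2^{2^i}$. Summing \eqref{1.3} over $n_{i-1}<n\le n_i$ gives $\sum_i2^{i\nu}v_{n_i}<\infty$. Choose $c_i>0$ with $\sum_{i\ge0}c_i=1$, $\sum2^{i\nu}c_i<\infty$ and $v_{n_i}=o(c_{i+1})$, and put
\[
\delta(L)=\sum_{i\ge0}c_i\min\bigl(1,(2^i/L)^{\nu+1}\bigr).
\]
The $i$-th term contributes $O(2^{i\nu}c_i)$ to the series. If $2^i\le k<2^{i+1}$, then $v_{2^k}\le v_{n_i}$ and $\delta(k+1)\ge c_{i+1}$.
\end{proof}

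For $R\ge2$, call a sequence from Theorem~\ref{T3} \emph{$R$-admissible} if $V_n^*\le Rv_n$, $\dist(x_n,\partial X)\ge1/R$, and $\|P(S)V\|_2$, $\|P(S)W\|_2$, $\|W\|_R$ are at most $R$. Each such sequence is $R$-admissible for all large $R$. Our constants will depend on the sequence only through $R$.

Let $\gamma_j$ be the distinct zeros of $P$, with multiplicities $m_j$. Following Lukic \cite[Theorem~2.1]{L13}, we use the B\'ezout identity for the polynomials $P(\zeta)/(\zeta-\gamma_j)^{m_j}$ to write
\[
V=\sum_j\beta^{(j)},\qquad(S-\gamma_j)^{m_j}\beta^{(j)}\in\ell^2,
\]
where each $\beta^{(j)}$ is a fixed polynomial in $S$ applied to $V$. We form a vector $t_n$ by listing the values at $n$ of the following sequences, and we give each coordinate $i$ a height $\hgt(i)$:
\begin{itemize}
\item $(S-\gamma_j)^k\beta^{(j)}$ for $0\le k<m_j$, and their complex conjugates, with height $k$;
\item the sequences obtained in the same way from the components of $W$, with height $k+1$.
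\end{itemize}
Then
\begin{equation}\label{3.1}
t_{n+1}=Tt_n+e_n,\qquad\|e\|_2\le C,\qquad W_n=\sigma(t_n).
\end{equation}
The matrix $T$ is in Jordan form. Its diagonal part $T_0$ has entries among the $\gamma_j^{\pm1}$, and $((T-T_0)t)_i$ is either zero or a coordinate of height $\hgt(i)+1$. The linear map $\sigma$ involves only coordinates of positive height.

Both $V_n$ and $\bar V_n$ are linear functions of $t_n$. By real analyticity, there is thus a family of M\"obius maps $M(\theta,t,z)$, holomorphic in $z$ and in $(\theta,t)$ near $\T^d\times\{0\}$, such that $M(\theta,0,z)=M(\xi(\theta),z)$ and
\[
M_n=M(\theta_n,t_n,z)\quad\text{whenever $t_n$ is small.}
\]
This family, $T$ and $\sigma$ do not depend on $V$ and $W$. Define
\[
r_i(L)=\delta(L)\Bigl(\frac{\delta(L)}L\Bigr)^{\hgt(i)},\qquad|t|_k=\max_i\frac{|t_i|}{r_i(k+1)}.
\]
The norms $|t|_k$ increase with $k\ge0$, and $|Tt|_k\le2|t|_k$. Fix $b\ge\nu+1$ such that all $L^br_i(L)$ are nondecreasing. In particular, $r_i(L)\ge L^{-b}$.

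\begin{lemma}\label{L3.2}
For every $\eta>0$ there is $C$ such that $\#\{n:|t_n|_k>\eta\}\le C2^k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to consider large $k$. A coordinate of height zero is a fixed combination of shifts of $V$. Outside $C2^k$ values of $n$ it is therefore $O(v_{2^k})=o(\delta(k+1))$.

For the other coordinates it is enough to show that they are $O(1/N)$ outside $CN^C$ values of $n$, and then take $N$ to be a large multiple of $(k+1)^b$. For those made from $W$, this follows from $\|W\|_R\le R$. The remaining ones are, up to conjugation, combinations of shifts of $(S-\gamma)\beta$, where $\beta$ is bounded and $(S-\gamma)^m\beta\in\ell^2$ with $m\ge2$. Multiplying by $\gamma^{-n}$, we may assume $\gamma=1$.

Outside $CN^{2m+1}$ values of $n$, we have $|(S-1)^m\beta|\le N^{-m}$ on $[n,n+N]$. For such $n$, Newton's formula shows that $\beta$ is within $1$ on $[n,n+N]$ of the polynomial which interpolates it at $n,\dots,n+m-1$. That polynomial has degree less than $m$ and is bounded at the integers in $[n,n+N]$. For $N\ge m$ its first difference at $n$, which is $\beta_{n+1}-\beta_n$, is therefore $O(1/N)$.
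\end{proof}

\section{Formal solutions}\label{S4}

For real $E$, the maps $M(\xi(\theta),E)^{-1}$ define an $\mathrm{SL}(2,\R)$ cocycle over $\theta\mapsto\theta+\omega$, equivalent to the transfer matrix cocycle. It is homotopic to a constant because $X$ is convex. Its fibered rotation number $\rot(E)$ is monotone, and $\rot'\ne0$ a.e.\ on $Z$ (Deift--Simon \cite{DS}). Let us recall why this is so in both settings. The Lyapunov exponent $\mathcal L$ is positive and harmonic in $\C_+$, so $\mathcal L(E+iy)\ge cy$ for small $y$. By the Thouless formula, $\mathcal L(E+iy)/y$ tends to a constant multiple of $|\rot'(E)|$ for a.e.\ $E\in Z$. It follows that \emph{the preimage under $\rot$ of a null set meets $Z$ in a null set}.

The condition $E\in\cR$ means that there are M\"obius maps $B(\theta)$ of $\D$ onto $\C_+$, analytic in $\theta\in\T^d$, with
\begin{equation}\label{4.1}
B(\theta)^{-1}M(\xi(\theta),E)B(\theta+\omega)u=\kappa_0u,\qquad|\kappa_0|=1.
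\end{equation}
Here $\kappa_0=e^{\pm4\pi i\rot(E)}$, up to a factor in $\Gamma$. For $\gamma\in\Gamma$, let $\ell(\gamma)$ be its word length in the given generators. There are $O(L^\nu)$ elements with $\ell(\gamma)\le L$, so $\sum_\gamma\delta(1+\ell(\gamma))<\infty$. By the Borel--Cantelli lemma and the preceding paragraph, for a.e.\ $E\in\cR$ there is $c>0$ such that
\begin{equation}\label{4.2}
|1-\kappa_0\gamma|\ge c\,\delta(1+\ell(\gamma)),\qquad\gamma\in\Gamma .
\end{equation}

If the errors $e_n$ in \eqref{3.1} were absent, we could solve $p_n=M_np_{n+1}$ by solving
\begin{equation}\label{4.3}
p(\theta,t,z)=M(\theta,t,z)\,p(\theta+\omega+\sigma(t),Tt,z).
\end{equation}
By a \emph{formal solution} at $z$ we mean a formal series $p=\sum_{k\ge0}p^{(k)}$ satisfying \eqref{4.3}, where $p^{(k)}$ is a homogeneous polynomial of degree $k$ in $t$ with coefficients analytic on $\T^d$, and $p^{(0)}(\T^d)\subset\C_+$.

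\begin{lemma}\label{L4.1}
For $z\notin\R$ there is at most one formal solution.
\end{lemma}

\begin{proof}
Let $y>0$. By the Schwarz lemma, the maps $M(\xi(\theta),z)$ contract $D$ by a uniform factor less than $1$ on any compact subset of $\C_+$. Hence $p^{(0)}$ is unique. For the same reason, the products of the derivatives $\kappa(\theta)=M(\xi(\theta),z)'(p^{(0)}(\theta+\omega))$ along orbits decay exponentially. The lowest degree term $f$ of the difference of two solutions obeys $f(\theta,t)=\kappa(\theta)f(\theta+\omega,Tt)$. Since $\|T^n\|$ grows polynomially, iteration gives $f=0$. For $y<0$, use the inverse maps and $T^{-1}$.
\end{proof}

\begin{thm}\label{T4.2}
If $E\in\cR$ obeys \eqref{4.2}, there is $A\in\mathbb N$ with the following property. For every $z$ in the double cone $|\Re z-E|<|y|<1/A$, there is a formal solution. Its coefficients are holomorphic in $z$ and in $\theta$ for $|\Im\theta|<1/A$. In this domain, $\Im p^{(0)}\ge1/A$ and
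\begin{equation}\label{4.4}
|p^{(k)}(\theta,t,z)|+\frac{|p^{(k)}(\theta,t,z)-p^{(k)}(\theta,t,\bar z)|}{|y|}\le A^{k+1}|t|_k^k,\qquad k\ge0 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: averaging.} Write $z=E+s$. With analytic functions $f_k(\theta)$,
\[
B(\theta)^{-1}M(\xi(\theta),z)B(\theta+\omega)u=\kappa_0\bigl(u+s(f_0+f_1u+f_2u^2)\bigr)+O(s^2).
\]
For real $\theta$, the hyperbolic derivative of this map at $u=0$ has modulus $1+\Re(sf_1)+O(|s|^2)$. It equals $1$ for real $s$. For small $s=iy$, $y>0$, it is at most $1-cy$, as one sees by letting $F\to p$ in Lemma~\ref{L2.1}. Thus the mean of $f_1$ is $i\tau$, with $\tau>0$.

By \eqref{4.2} and the Diophantine condition, Fourier series give analytic solutions of
\[
\kappa_0^{k-1}g_k(\theta)-g_k(\theta+\omega)=\begin{cases}f_k(\theta),&k=0,2,\\f_1(\theta)-i\tau,&k=1.\end{cases}
\]
Let $Y_s(\theta)$ be the time $s$ flow of $(g_0+g_1u+g_2u^2)\partial_u$, which is a M\"obius map. Put $B_s=B\circ Y_s$ and $\kappa_s=\kappa_0e^{i\tau s}$. The nonconstant terms of first order in $s$ cancel, and we obtain
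\begin{equation}\label{4.5}
B_s(\theta)^{-1}M(\theta,t,z)B_s(\theta+\omega+\sigma(t))u=\kappa_su+s^2G+\sum_it_iG_i .
\end{equation}
For some $0<h<1$, the functions $G$, $G_i$ and $B_s(\theta)u$ of $(\theta,t,s,u)$ are bounded and holomorphic for $|\Im\theta|,|t|,|s|<h$ and $|u|<\frac12$. We use maximum norms for $\Im\theta$ and $t$, and $\ell^1$ norms for multi-indices.

\emph{Step 2: a Banach algebra.} We choose a norm in which multiplication by $t_i$ compensates for one small divisor. Let $0<a<h/2$ be a small parameter; constants $C$ in Steps 2 and 3 are independent of $a$. Put $J=b/h$. To the monomial $e^{2\pi il\cdot\theta}t^j$ we assign the index and the weight
\[
L(l,j)=|l|+J(|j|+1),\qquad\cW(l,j)=e^{2h|l|}\prod_i\bigl(a^{1+\hgt(i)}r_i(L(l,j))\bigr)^{j_i}.
\]
Let $\Delta$ be the operator which multiplies this monomial by $\delta(L(l,j))$. For $u=\sum u_{l,j}e^{2\pi il\cdot\theta}t^j$, define
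\[
\|u\|=\sum_{l,j}|u_{l,j}|\cW(l,j),\qquad\|u\|'=\|\Delta u\|\le\|u\|.
\]
For fixed $j$, both $e^{-h|l|}\cW$ and $e^{-h|l|}\delta(L)\cW$ are nondecreasing functions of $|l|$. Indeed, their logarithmic derivatives are at least $h-b(|j|+1)/L\ge0$. In particular,
\begin{equation}\label{4.6}
\cW(l,j)\ge e^{h|l|}\cW(0,j).
\end{equation}
To estimate the weights at $(l+l',j+j')$ from above, we may therefore replace $|l+l'|$ by $|l|+|l'|$. The index is then at least $L(l,j)$ and at least $L(l',j')$. Since $r_i$ and $\delta$ are nonincreasing, it follows that
\begin{equation}\label{4.7}
\|u\tilde u\|\le\|u\|\|\tilde u\|,\qquad\|u\tilde u\|'\le\|u\|'\|\tilde u\|.
\end{equation}
Expand $G$, $G_i$ or $B_s(\theta)u$ in powers of $u$. By Cauchy's estimates, the $k$-th coefficient has norm at most $C2^k$. By \eqref{4.7}, these functions act on the ball $\|u\|\le\frac14$ as bounded maps which are Lipschitz in each of the two norms. They are also Lipschitz in $s$ for $|s|\le h/2$.

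Let $Uu=u(\theta+\omega+\sigma(t),Tt)$ and $U_0u=u(\theta+\omega,T_0t)$. We claim that
\begin{equation}\label{4.8}
\|\Delta^{-1}t_iu\|\le a\|u\|,\qquad\|\Delta^{-1}(U-U_0)u\|\le Ca\|u\|.
\end{equation}
It suffices to check this on a monomial of index $L$. Multiplication by $t_i$ raises the index to $L'=L+J$ and multiplies the weight by at most $ar_i(L')\le a\delta(L')$. This is the first inequality.

Replacing $T_0t$ by $Tt$ preserves the index. It changes the monomial by a series whose norm, relative to that of the monomial, is at most
\[
(1+a\delta(L)/L)^{|j|}-1\le2a\delta(L).
\]
Finally, the shift by $\sigma(t)$ is multiplication by $e^{2\pi il\cdot\sigma(t)}$. For the coordinates occurring in $\sigma$ we have $|l|r_i(L')\le\delta(L')$, because their heights are positive. So on series with Fourier index $l$, the operator $\Delta^{-1}(l\cdot\sigma(t))$ has norm at most $Ca$. Summing the exponential series completes the proof of \eqref{4.8}.

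None of these operations lowers the index, so \eqref{4.8} also holds for $\|\cdot\|'$. In particular, for small $a$, $U$ has norm at most $2$ in both norms.

\emph{Step 3: the fixed point.} Let $s$ be small, with $|\Re s|\le|\Im s|$; we allow $s=0$. The operator $U_0$ is diagonal, and its entry at a monomial of index $L$ is some $\gamma\in\Gamma$ with $1+\ell(\gamma)\le L$. We have both $|1-\kappa_s\gamma|\ge|1-|\kappa_s||\ge c|s|$ and $|1-\kappa_s\gamma|\ge c\delta(L)-C|s|$. Thus the diagonal operators $R_s=(1-\kappa_sU_0)^{-1}$ and $R_s-R_0$ have entries bounded, respectively, by
\begin{equation}\label{4.9}
\frac C{|s|+\delta(L)}\qquad\text{and}\qquad\frac{C|s|}{\delta(L)^2}.
\end{equation}
By \eqref{4.5}, the series $p=B_s(\theta)u$ solves \eqref{4.3} if $u$ is a fixed point of
\[
\mathcal F_s(u)=R_s\Bigl(s^2G(Uu)+\kappa_s(U-U_0)u+\sum_it_iG_i(Uu)\Bigr).
\]
By \eqref{4.8} and \eqref{4.9}, on the ball $\|u\|\le\frac18$ the size of $\mathcal F_s$ and its Lipschitz constants in both norms are at most $C(a+|s|)$. Fix $a$, and a bound on $|s|$, so that this is at most $\frac18$. We obtain a fixed point $u_s$. As a uniform limit of iterates, it is holomorphic in $s$ inside the cones. The same estimates give $\|\mathcal F_s(u_0)-\mathcal F_0(u_0)\|'\le C|s|$: of the two factors $\delta(L)^{-1}$ in \eqref{4.9}, one is cancelled by \eqref{4.8} and the other by the weaker norm. Since $\mathcal F_s$ contracts that norm, $\|u_s-u_0\|'\le C|s|$. Therefore $p_s=B_s(\theta)u_s$ obeys
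\begin{equation}\label{4.10}
\|p_s\|\le C,\qquad\|p_s-p_{\bar s}\|'\le C|y|.
\end{equation}

\emph{Step 4: the coefficients.} For $|j|=k$, we have $\cW(0,j)\ge c^k\prod_ir_i(k+1)^{j_i}$, because $r_i(J(k+1))\ge J^{-b}r_i(k+1)$. By \eqref{4.6}, the degree $k$ part of any series $u$ thus satisfies
\[
|u^{(k)}(\theta,t)|\le c^{-k}\|u\|\,|t|_k^k,\qquad|\Im\theta|\le h/2\pi .
\]
The same argument works for $\|u\|'$, with an extra factor $1/\delta(J(k+1))\le C2^k$. Now \eqref{4.10} gives \eqref{4.4} for large $A$. Since $|u_s^{(0)}|\le\frac18$, we also have $\Im p^{(0)}\ge1/A$ in the stated domain if $A$ is large.
\end{proof}

\section{Proof of Theorems~\ref{T3} and \ref{T1}}\label{S5}

We will apply Theorem~\ref{T2.2} to the formal solution, truncated at a degree which depends on $n$. Write $p^{[k]}=p^{(0)}+\dots+p^{(k)}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $A\in\mathbb N$, and let $\cR_A$ be the set of $E\in\cR$ for which the conclusion of Theorem~\ref{T4.2} holds with this $A$. Let $\eta>0$ be small, depending on $A$. Split the bounded set $\cR_A$ into finitely many pieces of diameter less than $\eta$, and let $K$ be the closure of one piece. The corresponding set $\Omega\cup\Omega^*$ is the union of the open double cones of height $\eta$ over the piece itself. By Lemma~\ref{L4.1}, the formal solutions in these cones agree on overlaps. They define holomorphic functions on $\Omega\cup\Omega^*$ with
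\begin{equation}\label{5.1}
\tn{p^{(j)}(\theta,t)}\le A^{j+1}|t|_j^j\le A^{j+1}|t|_k^j,\qquad j\le k .
\end{equation}

We take $\eta$ so small that $\sum_{j\ge1}A^{j+1}(4\eta)^j\le1/(2A)$; in particular, $4A\eta\le\frac12$. For $|t|_k\le4\eta$, we then have $\tn{p^{[k]}(\theta,t)}\le2A$, and $p^{[k]}$ takes values in
\[
\cK=\{F:|F|\le2A,\ \Im F\ge1/(2A)\}.
\]
For $|t|_k\le2\eta$, Cauchy's estimate in the coordinate $t_i$ gives, uniformly in $k$,
\begin{equation}\label{5.2}
\tn{\partial_{t_i}p^{[k]}(\theta,t)}\le\sum_{j\le k}\frac{A(4A\eta)^j}{2\eta\,r_i(j+1)}\le C .
\end{equation}
Decreasing $\eta$, we arrange two more properties for real $\theta$ and $|t|\le2\eta$. First, $|\sigma(t)|<1/A$. Second, $M(\theta,t,z)F$ is holomorphic, with bounded derivatives, for $F$ near $\cK$ and $z$ within $2\eta$ of $Z$. For such $M=M(\theta,t,\cdot)$ and for $\cK$-valued $f,g$ with $\tn f,\tn g\le2A$, it follows that
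\begin{equation}\label{5.3}
\tn{Mf}\le C,\qquad\tn{Mf-Mg}\le C\tn{f-g}.
\end{equation}
For the second bound, write $Mf-Mg=(f-g)\int_0^1M'(g+\tau(f-g))\,d\tau$.

So far, nothing depends on the perturbation. Now take an $R$-admissible sequence. Let $k_n$ be the largest $k\in\{1,\dots,n\}$ with $|t_n|_k\le\eta$, and let $k_n=0$ if there is none. By Lemma~\ref{L3.2}, $\#\{n:k_n<k\}\le k+C2^k$, so
\begin{equation}\label{5.4}
\sum_n4^{-k_n}\le C .
\end{equation}
Define $p_n=p^{[k_n]}(\theta_n,t_n)$. These functions satisfy the hypotheses of Theorem~\ref{T2.2}. We claim that
\begin{equation}\label{5.5}
\varepsilon_n\le C\bigl(|e_n|+2^{-k}\bigr),\qquad k=\min(k_n,k_{n+1}).
\end{equation}
This is trivial if $k=0$, so let $k\ge1$. Then $|t_n|_k,|t_{n+1}|_k\le\eta$. Consider
\[
\mathcal E(t)=p^{[k]}(\theta_n,t)-M(\theta_n,t,\cdot)\,p^{[k]}(\theta_n+\omega+\sigma(t),Tt).
\]
This is holomorphic for $|t|_k\le2\eta$, where $\tn{\mathcal E(t)}\le C$. By \eqref{4.3}, it vanishes to order $k+1$ at $t=0$. The Schwarz lemma for $\zeta\mapsto\mathcal E(\zeta t_n)$, $|\zeta|\le2$, gives $\tn{\mathcal E(t_n)}\le C2^{-k}$. Next, \eqref{5.1}, \eqref{5.2} and \eqref{3.1} give
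\[
\tn{p_n-p^{[k]}(\theta_n,t_n)}\le C2^{-k},\qquad
\tn{p_{n+1}-p^{[k]}(\theta_{n+1},Tt_n)}\le C(2^{-k}+|e_n|).
\]
Since $\mathcal E(t_n)=p^{[k]}(\theta_n,t_n)-M_np^{[k]}(\theta_{n+1},Tt_n)$, these bounds and \eqref{5.3} prove \eqref{5.5}.

By \eqref{3.1}, \eqref{5.4} and \eqref{5.5}, $\sum\varepsilon_n^2\le C$. Theorem~\ref{T2.2} therefore bounds $\int_KQ_K\log_-w\,dE$ uniformly over $R$-admissible sequences.

As $A$ varies, we obtain countably many sets $K_1,K_2,\dots$, which cover almost all of $\cR$. Let $C(i,R)\ge1$ be the bound for $K_i$; we may take it nondecreasing in $R$. Put
\[
Q=\sum_{i\ge1}\frac{2^{-i}}{C(i,i+1)}\min(1,Q_{K_i})\,\mathbf 1_{K_i}.
\]
For an $R$-admissible sequence, each term makes a finite contribution to $\int Q\log_-w\,dE$, and this contribution is at most $2^{-i}$ when $i\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first recall why $Z\setminus\cR$ is null for $d=1$. By Kotani theory, for a.e.\ $E\in Z$ the cocycle is $L^2$-conjugate to a cocycle of rotations; see \cite[Theorem~1.7]{AK}, which covers the circle, and \cite[Section~7]{AJM} for Jacobi matrices. Avila--Fayad--Krikorian \cite[Lemma~1.4]{AFK} proved that an analytic one-frequency cocycle which has this property and is homotopic to a constant is analytically conjugate to a cocycle of rotations, provided that its rotation number avoids a null set depending only on $\omega$. By the first paragraph of Section~\ref{S4}, this applies to a.e.\ $E\in Z$. Since $\omega$ is Diophantine, the angle of rotation is analytically cohomologous to a constant, so $E\in\cR$.

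Theorem~\ref{T3}, with $W=0$, now gives \eqref{1.5}, after redefining $Q$ on a null set. In particular, $w>0$ a.e.\ on $Z$.

Conversely, since $V_n\to0$, the background with any phase is a right limit of $(x_n)$. By the Last--Simon theorem (\cite{LS}, \cite[Section~10.9]{OPUC}, \cite[Chapter~7]{Rice}), $\{w>0\}$ is contained, up to a null set, in the essential support of the absolutely continuous spectrum of each right limit. By the Ishii--Pastur theorem, for a.e.\ phase that support is contained in $Z$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S6}

Let $H$ be the almost Mathieu operator on $\ell^2(\mathbb Z)$, and let $\mathcal N=1-2\rot$ be its integrated density of states. For $0<\lambda<1$ we have $Z=\sigma(H)$ \cite{BJ}. Since $(S-1)v\in\ell^1$, the convergent case follows from Theorem~\ref{T1}.

Assume now that $\sum v_n/n=\infty$ and, without loss of generality, that $\epsilon\le1$. As at the end of Section~\ref{S5}, $w=0$ a.e.\ outside $Z$. We will use two known results.
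\begin{itemize}
\item (Leguil--You--Zhao--Zhou \cite{LYZZ}) If $\omega$ is Diophantine and $0<\lambda<1$, then for every integer $k\ne0$ there is a gap $I_k$ of $\sigma(H)$ on which $\mathcal N\equiv k\omega\pmod 1$, and $|I_k|\ge e^{-C|k|}$.
\item (Kurzweil \cite{Ku}) If $\omega$ is badly approximable, $\psi_k$ is nonincreasing and $\sum\psi_k=\infty$, then a.e.\ $x$ satisfies $\dist(x-k\omega,\mathbb Z)<\psi_k$ for infinitely many $k\ge1$.
\end{itemize}
We need a one-sided form of the latter. Let $A^\pm$ be the set of $x\in\T$ such that $\pm(x-k\omega)\in(0,\psi_k)$ modulo $1$ for infinitely many $k\ge1$. By monotonicity, $A^\pm-\omega\subset A^\pm$, so by ergodicity each set has measure $0$ or $1$. Thus $A^+$ or $-A^-$ has full measure. In either case, for a.e.\ $x$,
\begin{equation}\label{6.1}
x-k\omega\in(0,\psi_{|k|})\pmod1\quad\text{for infinitely many }k\in\mathbb Z .
\end{equation}

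Choose an integer $q\ge2$ so large that $|I_k|\ge n_k^{-\epsilon/3}$, where $n_k=q^{|k|}$. By condensation, $\sum_{k\ge1}v_{n_k}=\infty$. By the first paragraph of Section~\ref{S4}, a.e.\ $E\in Z$ has the following two properties: $\mathcal N'(E)>0$, and $x=\mathcal N(E)$ satisfies \eqref{6.1} with $\psi_k=v_{n_k}/j$ for every $j\in\mathbb N$. Fix such an $E$, and take $j>1/\mathcal N'(E)$. For infinitely many $k$, the fractional part of $k\omega$ then lies strictly between $\mathcal N(E-v_{n_k})$ and $\mathcal N(E)$, so that
\[
I_k\subset(E-v_{n_k},E).
\]

Take such a $k$ with $|k|$ large, and let $E_k$ be the midpoint of $I_k$. Let $n>n_k$ be the first index with $E-v_n\ge E_k$, and put $\gamma=n^{-\epsilon/3}$, $l=\lfloor n^{\epsilon/2}\rfloor$. Then $\dist(E_k,\sigma(H))\ge\gamma/2$, while
\[
|E-v_j-E_k|\le Cn^{-\epsilon/2}\le\gamma/4,\qquad n\le j\le n+2l .
\]
Define $\tilde v_j=v_j$ for these $j$, and $\tilde v_j=E-E_k$ for all other $j\in\mathbb Z$. Then $\dist(E,\sigma(H+\tilde v))\ge\gamma/4$. By the Combes--Thomas estimate, the kernel of $(H+\tilde v-E)^{-1}$ is bounded by $C\gamma^{-1}e^{-c\gamma|i-j|}$.

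Let $u$ be a solution of the eigenvalue equation for \eqref{1.6} at $E$, with $u_j=O(j)$. If we cut $u$ off to $[n,n+2l]$ and apply $H+\tilde v-E$, we obtain a vector of size $O(n)$, supported within distance $1$ of the two endpoints. Hence
\[
|u_{n+l}|+|u_{n+l+1}|\le Cn^2e^{-cn^{\epsilon/6}},
\]
which tends to zero as $|k|\to\infty$. Any two such solutions therefore have zero Wronskian. We have shown that, for a.e.\ $E\in Z$, not all solutions are $O(j)$.

On the other hand, the orthonormal polynomials $\pi_j$ of $\mu$ satisfy $\sum_{j\ge1}j^{-2}\pi_j(E)^2<\infty$ for $\mu$-a.e.\ $E$. The same is true for the measure obtained by removing the first pair of Jacobi coefficients. Its density is positive on the same set as $w$, up to a null set, and its polynomials give a second, independent solution. So for a.e.\ $E$ with $w(E)>0$, all solutions are $O(j)$. It follows that $w=0$ a.e., which completes the proof of Theorem~\ref{T2}.

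\end{document}
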